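\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hf}{\textup{(\textbf{H}$_f$)}}
\newcommand{\Ha}{\textup{(\textbf{H}$_{\rm aff}$)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Antithetic rounding of controls]{Second order accuracy of piecewise constant controls by antithetic rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the error made when the measurable controls of a nonlinear system $\dot x=f(x,u)$ are replaced by controls that are constant on the cells of a uniform grid of step $h$. The classical bound is $O(h)$, and higher orders were known under structural assumptions such as linearity or commutation of the vector fields. We prove that the order is two as soon as $f$ has a Lipschitz derivative in $x$. For every control-affine system with a compact convex control set, the reachable set is approximated within $O(h^2)$ in Hausdorff distance. For an arbitrary compact control set, the same rate holds for the optimal value, and it holds for the end point if a bounded number of switches off the grid is allowed. It follows that a time-discrete dynamic programming scheme converges with order two to the nonsmooth solution of the Hamilton--Jacobi--Bellman equation. These rates are optimal. The proof adapts the antithetic cancellation of L\'evy areas used in multilevel Monte Carlo.
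\end{abstract}

\maketitle

\section{Introduction}

For several decades, the numerical treatment of a control system $\dot x=f(x,u)$, $u(t)\in U$, has started from the same reduction: measurable controls are replaced by controls that are constant on the cells of a grid of step $h$. Direct methods in optimal control, algorithms for reachable sets and semi-Lagrangian schemes all rest on it. Under mild assumptions the reduction costs $O(h)$. See Dontchev and Farkhi \cite{DF} and Wolenski \cite{Wol} for convex velocity sets, Sandberg \cite{San} and Sager, Bock and Diehl \cite{SBD} for nonconvex ones, and Capuzzo Dolcetta and Ishii \cite{CDI} for the Bellman equation. A more accurate ODE solver does not improve these bounds, because the control to be approximated may oscillate inside every cell.

Veliov obtained order two for strongly convex inclusions \cite{V89} and for linear systems \cite{V92}. For control-affine systems whose controlled vector fields commute, he proved in \cite{V97} order two for the optimal value and for convex reachable sets, and order $3/2$ for nonconvex reachable sets. Further special classes are treated in \cite{PV,V10}. The high order estimates of Falcone and Ferretti \cite{FF} assume that the controls can be suitably approximated, and the schemes of Gr\"une and Kloeden \cite{GK} take iterated integrals of the control as extra parameters. To our knowledge, it has remained open whether piecewise constant controls do better than order one for a general system with noncommuting vector fields.

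The obstacle is familiar from stochastic differential equations, where increments alone give strong order $1/2$ because they miss the L\'evy areas \cite{CC}. Giles and Szpruch \cite{GS} got around it by exchanging two fine Brownian increments in each coarse step. Ben Alaya, Kebaier and Ngo \cite{BKN} extended the construction to $m$ increments, singled out their reversal as the right permutation, and described the limit of the errors. The mechanism is that reversal changes the sign of the area. Hence the fine scheme and its antithetic version differ by $n^{-1/2}$, while their average lies within $n^{-1}$ of the coarse scheme.

In the present paper we carry this mechanism over to deterministic control. For any control $u$ we construct a random control $v$, constant on the cells, whose trajectory satisfies
\begin{equation}\label{eq:intro}
\sup_{t\le T}|x^v(t)-x^u(t)|\le Ch\quad\text{a.s.},\qquad |\E\, x^v(T)-x^u(T)|\le Ch^2 .
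\end{equation}
We then splice finitely many values of $v$ into one control whose end point is within $Ch^2$ of $x^u(T)$. This answers the above question with the optimal order, and it raises the order $3/2$ of \cite{V97} to $2$ in the commutative case as well. We need no commutation, no controllability and no information on the structure of optimal controls.

The reversal of \cite{BKN} cannot be applied as it stands, since a deterministic control has no exchangeability: reversing it on a block produces another control. Our main step, Lemma \ref{lem:anti}, builds an antithetic companion of a walk without changing the order of its steps. A particle is pushed backwards along each displacement of the walk, and so acquires an area of the opposite sign. Three other ingredients are borrowed. The basic rounding is the one of B\'ar\'any and Grinberg \cite{BG}, related to that of Beck and Fiala \cite{BF}. Confining a walk by prescribing the law of a randomly started Markov chain is an idea used by Liu, Sah and Sawhney \cite{LSS}. The splicing relies on a theorem of Stromquist and Woodall \cite{SW}.

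Section 2 fixes the notation and the assumptions. Section 3 introduces the rounding scheme and gives the main results: Theorem \ref{thm:main} on end points, its consequences for reachable sets and value functions, and the optimality of the rates. Section 4 expands the error and isolates its main term, a L\'evy area. Section 5 cancels that term. Standard lemmas are proved in Appendix \ref{app:A}, and the splicing tool is in Appendix \ref{app:B}.

\section{General framework}

\subsection{Controls on a grid}
Let $U$ be a compact metric space and $f:\R^d\times U\to\R^d$. We fix a step $h>0$ and a horizon $T=Nh\le1$, with $N\ge1$ an integer. Longer horizons reduce to this case by rescaling $f$. A \emph{control} is a Borel map $u:[0,T]\to U$, and its trajectory $x^u$ solves
\begin{equation}\label{eq:sys}
x^u(t)=x_0+\int_0^tf(x^u(s),u(s))\,ds .
\end{equation}
A \emph{grid control} is a control that is constant on each \emph{cell} $[(i-1)h,ih)$, $1\le i\le N$. The two reachable sets to be compared are
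\[
\mathcal R=\{x^u(T):u\text{ is a control}\},\qquad \mathcal R_h=\{x^v(T):v\text{ is a grid control}\}.
\]

\noindent\textbf{Notations.}
\begin{itemize}
\item Vectors and matrices carry the Euclidean norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. We write $d_H$ for the Hausdorff distance and $\operatorname{co}$ for the convex hull.
\item $\nabla f$ is the Jacobian matrix in $x$. The matrix $\Phi^u(t)$ is the Jacobian of $x^u(t)$ with respect to $x_0$, the control being fixed. For $\alpha\in U$, $\psi^\alpha_t$ is the flow of $f(\cdot,\alpha)$.
\item For any sequence, $\Delta z_j=z_j-z_{j-1}$.
\item For $a,b\in\R^D$ we put $a\wedge b=ab^\top-ba^\top$. The \emph{area} of a walk $e=(e_0,\dots,e_n)$ in $\R^D$ is
\[
\A(e)=\sum_{j=1}^ne_{j-1}\wedge e_j .
\]
When $e_0=0$, this is twice the L\'evy area of its linear interpolation. We have
\begin{equation}\label{eq:area}
\A(-e)=\A(e),\qquad \A(e-e_0)=\A(e)-e_0\wedge e_n .
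\end{equation}
\item Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $d$ and on the constant $L$ below.
\end{itemize}

\subsection{Settings and some standard results}

\begin{assumption}[\textbf{H}$_f$]
The map $f$ is continuous, it is differentiable in $x$, and for all $x,y\in\R^d$ and $\alpha\in U$,
\[
|f(x,\alpha)|\le L,\qquad|\nabla f(x,\alpha)|\le L,\qquad|\nabla f(x,\alpha)-\nabla f(y,\alpha)|\le L|x-y| .
\]
\end{assumption}

If all trajectories stay in a bounded set, local bounds suffice after a cut-off. Dependence on time, with the same regularity as in $x$, is covered by taking time as a state variable. The next assumption is used only where it is mentioned.

\begin{assumption}[\textbf{H}$_{\rm aff}$]
The set $U$ is a compact convex subset of some $\R^q$, and $f(x,\alpha)=f_0(x)+\sum_{i=1}^q\alpha_if_i(x)$.
\end{assumption}

\begin{lemma}\label{lem:std}
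Assume \Hf.
\begin{enumerate}[(i)]
\item For any control $u$ and any $s\le t$, the solution map of \eqref{eq:sys} from time $s$ to time $t$ has a derivative that is bounded by $C$ and $C$-Lipschitz. The matrices $\Phi^u$ and $(\Phi^u)^{-1}$ are bounded by $C$ and are $C$-Lipschitz in time.
\item Put $a=f(x,\alpha)$ and $M=\nabla f(x,\alpha)$. For $t\in[0,1]$ and $y\in\R^d$,
\begin{align}
\psi_t^\alpha(x+y)&=x+y+t(a+My)+\tfrac12t^2Ma+O\big(t(t+|y|)^2\big),\label{eq:loc}\\
\nabla\psi_t^\alpha(x+y)&=I+tM+O\big(t(t+|y|)\big).\label{eq:locJ}
\end{align}
\item For any control $u$ there are an integer $m\ge\max(2,2L)$ and a control $u'$, constant on the intervals $[(j-1)h/m,jh/m)$, such that $\sup_t|x^{u'}(t)-x^u(t)|\le h^2$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:A}. We have no bound on $m$, so all our estimates must be uniform in $m$.

\section{Main results}

\noindent\textbf{The rounding scheme.}
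Let $m\ge\max(2,2L)$ and $\delta=h/m$. Let $u$ be a control that takes the value $u_j$ on $[(j-1)\delta,j\delta)$ for $1\le j\le Nm$, and put $x_j=x^u(j\delta)$. Take $n\le Nm$ and $\tau\in\{0,1\}^n$. We go through the list $u_1,\dots,u_n$. If $\tau_j=1$ we apply $u_j$ during a whole cell, and if $\tau_j=0$ we skip it. The successive states are
\begin{equation}\label{eq:scheme}
\tilde x_0=x_0,\qquad\tilde x_j=\psi^{u_j}_{h\tau_j}(\tilde x_{j-1}).
\end{equation}
To choose $\tau$ we use the first order data of the fields along $x^u$. Put
\[
a_j=f(x_{j-1},u_j),\qquad M_j=\nabla f(x_{j-1},u_j),\qquad J_0=I,\qquad J_j=(I+\delta M_j)J_{j-1}.
\]
Since $\delta L\le1/2$ and $j\delta\le1$, the matrices $J_j$ and $J_j^{-1}$ are bounded by $C$. Hence there is $c=c(d,L)>0$ such that the vectors
\begin{equation}\label{eq:xi}
\xi_j=c\,(1,\hat a_j,\hat M_j),\qquad\hat a_j=J_{j-1}^{-1}a_j,\qquad\hat M_j=J_j^{-1}M_jJ_{j-1},
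\end{equation}
lie in the unit ball of $\R^D$, where $D=1+d+d^2$. The \emph{error walk} of $\tau$ is
\begin{equation}\label{eq:walk}
e_i=\sum_{j=1}^i\Big(\tau_j-\frac1m\Big)\xi_j,\qquad0\le i\le n .
\end{equation}

Independent choices of the $\tau_j$ give a walk with mean area zero, but the walk is not bounded. The usual rounding methods give a bounded walk, but its area may be of order $n/m$. The following theorem, proved in Section 5, keeps both under control.

\begin{theorem}\label{thm:round}
For each $D\ge1$ there is $K=K(D)$ with the following property. For all $n\ge0$, all $m\ge2$ and all $\xi_1,\dots,\xi_n$ in the unit ball of $\R^D$, there is a random $\tau\in\{0,1\}^n$ whose error walk \eqref{eq:walk} satisfies
\[
\E\tau_j=\frac1m\ \text{ for all }j,\qquad\max_i|e_i|\le K\ \text{ a.s.},\qquad|\E\A(e)|\le K .
\]
\end{theorem}

\subsection{Second order approximation of the end point}

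\begin{theorem}\label{thm:main}
Assume \Hf{} and let $u$ be any control.
\begin{enumerate}[(i)]
\item There are grid controls $v^0,\dots,v^d$ and weights $\lambda_k\ge0$ with sum one such that
\[
\max_k\sup_{t\le T}|x^{v^k}(t)-x^u(t)|\le Ch,\qquad\Big|\sum_{k=0}^d\lambda_kx^{v^k}(T)-x^u(T)\Big|\le Ch^2 .
\]
\item There is a piecewise constant control $v^*$, with at most $2d(d+1)$ jumps off the grid, such that
\[
\sup_{t\le T}|x^{v^*}(t)-x^u(t)|\le Ch,\qquad|x^{v^*}(T)-x^u(T)|\le Ch^2 .
\]
\item If \Ha{} also holds, then $v^*$ can be taken to be a grid control.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:std}(iii), we may assume that $u$ is of the form used in the rounding scheme.

\smallskip\noindent\textbf{Step 1. A random grid control.}
Let $K$ be given by Theorem \ref{thm:round} for $D=1+d+d^2$. Put $N_0=\min(\lceil K/c\rceil,N)$ and $n=(N-N_0)m$, and let $\tau$ be given by that theorem for the vectors \eqref{eq:xi}. The first coordinate of the error walk shows that
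\begin{equation}\label{eq:count}
\Big|\sum_{j\le i}\tau_j-\frac im\Big|\le N_0,\qquad0\le i\le n .
\end{equation}
(If $N_0<\lceil K/c\rceil$, then $n=0$ and this is trivial.) Thus \eqref{eq:scheme} fills $N-N_0+\nu$ cells, where $|\nu|\le N_0$ and $\E\nu=0$. On the remaining $N_0-\nu$ cells we apply the value $u_{j^*}$, where $j^*$ is uniform on $\{n+1,\dots,Nm\}$ and independent of $\tau$. This defines a random grid control $v$ with finitely many possible values.

By \eqref{eq:count}, the trajectory $x^v$ passes through $\tilde x_j$ at a time within $N_0h$ of $j\delta$. Every $t\in[0,T]$ is within $(N_0+1)h$ of some $j\delta$ with $j\le n$. Trajectories and their Jacobians are Lipschitz in time, so estimate \eqref{eq:first} of Proposition \ref{prop:exp} gives
\begin{equation}\label{eq:close}
\sup_{t\le T}\big(|x^v(t)-x^u(t)|+|\Phi^v(t)-\Phi^u(t)|\big)\le Ch\quad\text{a.s.}
\end{equation}

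\smallskip\noindent\textbf{Step 2. The mean end point.}
We have $\E e_n=0$ and $|\E\A(e)|\le K$. Taking expectations in the expansion \eqref{eq:second} of Proposition \ref{prop:exp}, we get $\E\tilde x_n=x_n+O(h^2)$. Since $\tilde x_n=x_n+O(h)$, we also have
\[
x^v(T)=\tilde x_n+(N_0-\nu)h\,f(x_n,u_{j^*})+O(h^2).
\]
By independence,
\[
\E\, x^v(T)=x_n+\delta\sum_{j=n+1}^{Nm}f(x_n,u_j)+O(h^2)=x^u(T)+O(h^2).
\]
This proves \eqref{eq:intro}. By Carath\'eodory's theorem, $\E\,x^v(T)$ is a convex combination of the end points of $d+1$ possible values $v^0,\dots,v^d$ of $v$. This proves (i), and each $v^k$ satisfies \eqref{eq:close}.

\smallskip\noindent\textbf{Step 3. Splicing.}
For a control $w$ put $F^w(t)=\Phi^u(t)^{-1}(x^w(t)-x^u(t))$, and write $F^k$ for $F^{v^k}$. These functions are Lipschitz and vanish at $0$. Lemma \ref{lem:splice} gives a step function $\iota:[0,T]\to\{0,\dots,d\}$, with at most $2d(d+1)$ jumps, such that
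\begin{equation}\label{eq:spl}
\int_0^T\dot F^{\iota(t)}(t)\,dt=\sum_k\lambda_kF^k(T)=O(h^2).
\end{equation}
Define $v^*(t)=v^{\iota(t)}(t)$. Suppose that $\iota=k$ on $(s,t)$ and that $F^{v^*}(s)=O(h)$. On this interval $x^{v^*}$ and $x^{v^k}$ solve the same equation, from initial points at distance $O(h)$. The derivative of the solution map at $x^{v^k}(s)$ is $\Phi^{v^k}(t)\Phi^{v^k}(s)^{-1}$, which equals $\Phi^u(t)\Phi^u(s)^{-1}+O(h)$ by \eqref{eq:close}. Lemma \ref{lem:std}(i) then gives
\[
x^{v^*}(t)-x^{v^k}(t)=\Phi^u(t)\Phi^u(s)^{-1}\big(x^{v^*}(s)-x^{v^k}(s)\big)+O(h^2),
\]
that is,
\[
F^{v^*}(t)-F^{v^*}(s)=F^k(t)-F^k(s)+O(h^2).
\]
The number of intervals is bounded in terms of $d$. By induction over them, $F^{v^*}=O(h)$ on $[0,T]$. Summing the last identity and using \eqref{eq:spl} gives $F^{v^*}(T)=O(h^2)$. This proves (ii).

\smallskip\noindent\textbf{Step 4. The affine case.}
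On each of the at most $2d(d+1)$ cells where $v^*$ is not constant, replace it by its mean, which belongs to $U$. If both controls start such a cell at a point $x$, both end it at $x+\int_{\rm cell}f(x,v^*(t))\,dt+O(h^2)$. By Lemma \ref{lem:std}(i), each replacement therefore moves the later trajectory by $O(h^2)$. Inside the cell it moves the trajectory by $O(h)$. This proves (iii).
\end{proof}

\subsection{Reachable sets and value functions}
Since $\mathcal R_h\subset\mathcal R$, parts (i) and (iii) of Theorem \ref{thm:main} give the following result.

\begin{corollary}\label{cor:reach}
Under \Hf{} we have $d_H(\operatorname{co}\mathcal R,\operatorname{co}\mathcal R_h)\le Ch^2$. Under \Hf{} and \Ha{} we have
\[
d_H(\mathcal R,\mathcal R_h)\le Ch^2 .
\]
\end{corollary}

Now let $h=1/N$. Let $\ell:\R^d\times U\to\R$ satisfy the same conditions as $f$ in \Hf, and let $\varphi:\R^d\to\R$ be Lipschitz. Consider
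\[
V(t,x)=\inf_u\Big\{\int_t^1\ell(x^u(s),u(s))\,ds+\varphi(x^u(1))\Big\},\qquad x^u(t)=x .
\]
This function is in general not differentiable. It is the viscosity solution of
\[
\partial_tV+\min_{\alpha\in U}\{\langle f(x,\alpha),\nabla V\rangle+\ell(x,\alpha)\}=0,\qquad V(1,\cdot)=\varphi,
\]
see \cite{BCD}. We approximate it by dynamic programming with the midpoint rule:
\begin{equation}\label{eq:DP}
V^h_N=\varphi,\qquad V^h_i(x)=\inf_{\alpha\in U}\big\{h\,\ell(x_\alpha,\alpha)+V^h_{i+1}\big(x+hf(x_\alpha,\alpha)\big)\big\},\qquad x_\alpha=x+\tfrac h2f(x,\alpha).
\end{equation}

\begin{theorem}\label{thm:value}
Assume \Hf{} and one of the following conditions:
\begin{enumerate}[(a)]
\item $\varphi$ is semiconcave, that is, $\varphi(x)-\beta|x|^2$ is concave for some $\beta\ge0$;
\item \Ha{} holds and $\ell$ is convex in $\alpha$.
\end{enumerate}
Then the infimum of the cost over grid controls exceeds $V(ih,x)$ by at most $C'h^2$, and
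\[
\max_{0\le i\le N}\ \sup_{x\in\R^d}|V^h_i(x)-V(ih,x)|\le C'h^2 .
\]
The constant $C'$ depends only on $d$, $L$, the Lipschitz constant of $\varphi$ and, in case (a), on $\beta$.
\end{theorem}

\begin{proof}
We add the accumulated cost as a state variable. The field $(f,\ell)$ on $\R^{d+1}$ satisfies \Hf{} with constant $2L$. The cost of a control $u$ is $G(X^u)$, where $X^u\in\R^{d+1}$ is the end point and $G(x,z)=\varphi(x)+z$. Fix $i<N$, an initial point and a control $u$, and apply Theorem \ref{thm:main} with the horizon $(N-i)h$.

In case (a), put $\bar X=\sum_k\lambda_kX^{v^k}$. By semiconcavity and part (i),
\[
\min_kG(X^{v^k})\le\sum_k\lambda_kG(X^{v^k})\le G(\bar X)+\beta\sum_k\lambda_k|X^{v^k}-\bar X|^2\le G(X^u)+C'h^2 .
\]
In case (b), part (ii) gives $G(X^{v^*})\le G(X^u)+C'h^2$. We average $v^*$ on the exceptional cells as in Step 4 above. The state at the end of such a cell moves by $O(h^2)$. By Jensen's inequality, the running cost on that cell increases by at most $O(h^2)$. The total cost therefore increases by at most $C'h^2$. This proves the first claim in both cases.

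Next, $V_i^h(x)$ is the infimum over grid controls of the cost computed with the midpoint rule for $(f,\ell)$. By \eqref{eq:loc} with $y=0$, this rule has local error $O(h^3)$. By Lemma \ref{lem:std}(i), its global error is $O(h^2)$, uniformly over grid controls. The second claim follows.
\end{proof}

\begin{remark}
Case (a) allows $U$ to be finite. Relaxed controls give the same infimum as measurable ones (see \cite{BCD}). Hence, in mixed-integer optimal control without state constraints, the gap between the relaxed optimum and the best integer control on the grid is $O(h^2)$. The bound given by sum-up rounding \cite{SBD} is $O(h)$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main} uses the whole of $u$ and does not provide an online rounding rule. The scheme \eqref{eq:DP} does not need one. We do not treat state constraints or the discretization of \eqref{eq:DP} in space.
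\end{remark}

\subsection{Optimality of the rates}
In the examples below, $T=1$ and $x_0=0$, and subscripts denote coordinates. The fields satisfy \Hf{} after a cut-off.
\begin{enumerate}[i)]
\item \emph{Order two cannot be improved.} Take $\dot x_1=u$, $\dot x_2=x_1$ and $U=[-1,1]$. Then
\[
x_2(1)-(1-h/2)x_1(1)=\int_0^1(h/2-t)u(t)\,dt .
\]
Grid controls miss the maximum of this linear functional by $\int_0^h|h/2-t|\,dt=h^2/4$. So Corollary \ref{cor:reach} and Theorem \ref{thm:value} are sharp.

\item \emph{Trajectories are only first order accurate, even at the nodes.} In the same system, let $u=1$ on the first half of each cell and $u=-1$ on the second half. Then $x_1^u$ vanishes at the nodes and $x_2^u(1)=h/4$. Suppose that a grid control $v$ has error at most $\varepsilon$ at all nodes. Since $x_1^v$ is affine on each cell, $|x_1^v|\le\varepsilon$ on $[0,1]$, and hence $\varepsilon\ge h/8$. Note also that averaging $u$ over the cells gives $v=0$, with an end point error $h/4$.

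\item \emph{The nonconvex case.} Take $\dot x_1=u$, $\dot x_2=x_1^2$ and $U=\{-1,1\}$. Grid controls give $x_1(1)\in h\mathbb Z$, so switches off the grid are needed in Theorem \ref{thm:main}(ii). The origin is in the closure of $\mathcal R$. However, a control that is constant on $p$ intervals of arbitrary lengths $l_i$ gives $x_2(1)\ge\sum_il_i^3/12\ge1/(12p^2)$. So the rate in (ii) is optimal even when all switching times are free.
\end{enumerate}

\section{Expansion of the error of the rounding scheme}

In this section $\tau$ is deterministic. We write $\tilde\Phi_j$ for the Jacobian of $\tilde x_j$ with respect to $x_0$, the sequence $\tau$ being fixed.

\begin{proposition}\label{prop:exp}
Assume \Hf. Suppose that $h\sum_j\tau_j\le1$ and that $\max_i|e_i|\le K$, with $K=K(D)$. Then
\begin{equation}\label{eq:first}
\max_{j\le n}\big(|\tilde x_j-x_j|+|\tilde\Phi_j-\Phi^u(j\delta)|\big)\le Ch .
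\end{equation}
Moreover, there are linear maps $\Lambda_1$ and $\Lambda_2$, of norm at most $C$ and not depending on $\tau$, such that
\begin{equation}\label{eq:second}
\tilde x_n-x_n=h\,\Lambda_1(e_n)+h^2\Lambda_2(\A(e))+O(h^2).
\end{equation}
\end{proposition}

The area $\A(e)$ can be of order $1/h$, so both main terms in \eqref{eq:second} can be of order $h$.

\begin{proof}
Put $t_j=h\tau_j$, $s_j=t_j-\delta$ and $y_j=\tilde x_j-x_j$. Note that $\sum_j(t_j+\delta)\le2$ and $|y_j|\le2L$. Define
\[
P_i=\sum_{j\le i}s_j\hat a_j,\qquad Q_i=\sum_{j\le i}s_j\hat M_j .
\]
These are components of $(h/c)e_i$, so
\begin{equation}\label{eq:PQ}
|P_i|+|Q_i|\le Ch,\qquad|\Delta Q_j|\le C(t_j+\delta).
\end{equation}

\noindent$\bullet$ \textbf{One step.}
We apply \eqref{eq:loc} at the point $x_{j-1}$, once with $(t,y)=(t_j,y_{j-1})$ and once with $(t,y)=(\delta,0)$, and subtract. Since $t_j^2-\delta^2=2\delta s_j+s_j^2$, we get
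\[
y_j=(I+\delta M_j)(y_{j-1}+s_ja_j)+s_jM_j\big(y_{j-1}+\tfrac12s_ja_j\big)+O\big((t_j+\delta)(h+|y_{j-1}|)^2\big).
\]
Multiply by $J_j^{-1}$ and put $\zeta_j=J_j^{-1}y_j-P_j$. By \eqref{eq:xi},
\begin{equation}\label{eq:zeta}
\Delta\zeta_j=\Delta Q_j\Big(\frac{P_{j-1}+P_j}2+\zeta_{j-1}\Big)+r_j,\qquad|r_j|\le C(t_j+\delta)(h+|y_{j-1}|)^2 .
\end{equation}

\noindent$\bullet$ \textbf{The first order bound.}
Since $y_{j-1}$ is bounded and $|y_{j-1}|\le C(h+|\zeta_{j-1}|)$, relations \eqref{eq:PQ} and \eqref{eq:zeta} give
\[
|\Delta\zeta_j|\le C(t_j+\delta)(h+|\zeta_{j-1}|).
\]
The discrete Gronwall lemma yields $|\zeta_j|\le Ch$. Consequently
\begin{equation}\label{eq:apriori}
\max_j|y_j|\le Ch,\qquad\sum_j|\Delta\zeta_j|\le Ch,\qquad\sum_j|r_j|\le Ch^2 .
\end{equation}

\noindent$\bullet$ \textbf{The main terms.}
Summation by parts, with \eqref{eq:PQ} and \eqref{eq:apriori}, gives
\[
\sum_{j=1}^n\Delta Q_j\,\zeta_{j-1}=Q_n\zeta_n-\sum_{j=1}^nQ_j\,\Delta\zeta_j=O(h^2).
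\]
We also have the identity
\[
\sum_{j=1}^n\Delta Q_j\frac{P_{j-1}+P_j}2=\frac12Q_nP_n+\frac12\sum_{j=1}^n(Q_jP_{j-1}-Q_{j-1}P_j),
\]
in which $Q_nP_n=O(h^2)$. Summing \eqref{eq:zeta} therefore gives
\[
y_n=J_nP_n+\frac12J_n\sum_{j=1}^n(Q_jP_{j-1}-Q_{j-1}P_j)+O(h^2).
\]
Each coordinate of the last sum is a sum of $d$ entries of $(h/c)^2\A(e)$. The matrix $J_n$ does not depend on $\tau$. This proves \eqref{eq:second}.

\smallskip\noindent$\bullet$ \textbf{The Jacobians.}
Put $H_j=J_j^{-1}\tilde\Phi_j$, which is bounded by $C$. By \eqref{eq:locJ} and \eqref{eq:apriori},
\[
H_j=\big(I+\Delta Q_j+O(ht_j)\big)H_{j-1}.
\]
Hence $\sum_j|\Delta H_j|\le C$, and summation by parts gives
\[
H_i-I=Q_iH_i-\sum_{j\le i}Q_j\,\Delta H_j+O(h)=O(h).
\]
Finally, \eqref{eq:locJ} with $(t,y)=(\delta,0)$ shows that $J_i^{-1}\Phi^u(i\delta)$ is a product of $i$ matrices of the form $I+O(\delta^2)$, so it equals $I+O(\delta)$. Together with \eqref{eq:apriori}, this proves \eqref{eq:first}.
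\end{proof}

\section{Antithetic cancellation of the main term}

We now prove Theorem \ref{thm:round}. Fix $m\ge2$ and vectors $\xi_1,\dots,\xi_n$ in the unit ball of $\R^D$. To $k\in\mathbb Z^n$ we associate the walk
\[
S_i(k)=\frac1m\sum_{j=1}^ik_j\xi_j,\qquad0\le i\le n .
\]
We start from a randomized form of the rounding of \cite{BG}, whose proof is recalled in Appendix \ref{app:A}.

\begin{lemma}\label{lem:BG}
For each $w\in[0,1]^n$ there is a random $\tau\in\{0,1\}^n$ such that $\E\tau=w$ and, almost surely, $|\sum_{j\le i}(\tau_j-w_j)\xi_j|\le D$ for all $i$.
\end{lemma}

This rounding may create a large mean area. We will compensate for it beforehand, by perturbing the weights $1/m$. Call a random vector $k\in\{-m,\dots,m\}^n$ \emph{admissible} if
\[
\E|k_j|\le2\ \text{ for all }j,\qquad\max_i|S_i(k)|\le D\ \text{ a.s.}
\]
The next lemma shows that the mean area of an admissible walk can be reproduced with either sign, by a walk that changes each weight by at most $1/m$. Put $R=9D^{3/2}(D+1)$.

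\begin{lemma}[Antithetic walk]\label{lem:anti}
Let $k$ be admissible and let $\sigma\in\{-1,1\}$. There are a number $\gamma\ge1$ and a centered random vector $\theta\in\{-1,0,1\}^n$ such that
\[
\max_i|S_i(\theta)|\le2R\ \text{ a.s.},\qquad\big|\E\A(S(\theta))-\sigma\gamma\,\E\A(S(k))\big|\le2R^2 .
\]
\end{lemma}

\begin{proof}
We construct a Markov chain whose density is uniform on a cube, except for a bump (if $\sigma=1$) or a hole (if $\sigma=-1$) that follows the walk. A hole moves forwards when particles move backwards, and this is what reverses the area.

\smallskip\noindent\textbf{Step 1. The densities.}
Put $Y_i=9S_i(k)$, so that $|Y_i|\le9D$. Consider the cubes
\[
B'=[-9D^2,9D^2]^D,\qquad B=[-9D(D+1),9D(D+1)]^D ,
\]
and write $|B'|$ and $|B|$ for their volumes. We have $p+B'\subset B$ whenever $|p|\le9D$. With $\chi=\mathbf 1_{B'}$, define
\[
\rho_i(y)=\mathbf 1_B(y)+\frac\sigma{27}\,\E\chi(y-Y_i).
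\]
This function vanishes outside $B$ and is at least $26/27$ on $B$. Its integral $Z=|B|+\sigma|B'|/27$ does not depend on $i$.

\smallskip\noindent\textbf{Step 2. The moves and their reversal.}
Put $b_j=\xi_j/m$. A pair $(p,\eta)\in\R^D\times\{-1,1\}$ will denote the move from $p$ to $p+\eta b_j$. The segment from $Y_{j-1}$ to $Y_j=Y_{j-1}+9k_jb_j$ consists of $9|k_j|$ consecutive moves with $\eta=\operatorname{sign}k_j$. If $\sigma=1$, let $\Gamma_j$ be the list of these moves. If $\sigma=-1$, let $\Gamma_j$ be the list of the reversed moves $(p+\eta b_j,-\eta)$. In both cases all the points involved have norm at most $9D$, and
\begin{align}
\sum_{(p,\eta)\in\Gamma_j}\big(\chi(y-p-\eta b_j)-\chi(y-p)\big)&=\sigma\big(\chi(y-Y_j)-\chi(y-Y_{j-1})\big),\label{eq:tel}\\
\sum_{(p,\eta)\in\Gamma_j}p\wedge\eta b_j&=\sigma\,Y_{j-1}\wedge Y_j .\label{eq:rev}
\end{align}
The first sum telescopes. For the second, $p\wedge b_j=Y_{j-1}\wedge b_j$ for every $p$ on the segment, and the signs $\eta$ add up to $9\sigma k_j$.

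\smallskip\noindent\textbf{Step 3. The chain.}
For $\eta=\pm1$ define the deterministic function
\[
g_j^\eta(y)=\frac1{27}\,\E\sum_{p\,:\,(p,\eta)\in\Gamma_j}\chi(y-p).
\]
Since $k$ is admissible,
\[
g_j^{+1}+g_j^{-1}\le\frac9{27}\,\E|k_j|\,\mathbf 1_B\le\frac23\,\mathbf 1_B\le\rho_{j-1}.
\]
We can therefore define a Markov chain as follows. Let $X_0$ have density $\rho_0/Z$. Given $X_{j-1}=y$, let $\theta_j=\eta$ with probability $g_j^\eta(y)/\rho_{j-1}(y)$ for $\eta=\pm1$, and let $\theta_j=0$ otherwise. Put $X_j=X_{j-1}+\theta_jb_j$.

If $X_{j-1}$ has density $\rho_{j-1}/Z$, then by \eqref{eq:tel} the density of $X_j$ is
\[
\frac1Z\Big(\rho_{j-1}(y)+\sum_{\eta=\pm1}\big(g_j^\eta(y-\eta b_j)-g_j^\eta(y)\big)\Big)=\frac{\rho_j(y)}Z .
\]
By induction, $X_j$ has density $\rho_j/Z$ for all $j$. In particular $X_j\in B$, so $|X_j|\le R$ almost surely.

\smallskip\noindent\textbf{Step 4. The area.}
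Since $B'$ is symmetric, $\int y\,\chi(y-p)\,dy=|B'|\,p$. With \eqref{eq:rev} this gives
\[
\E[X_{j-1}\wedge X_j]=\frac1Z\sum_{\eta=\pm1}\int g_j^\eta(y)\;y\wedge\eta b_j\,dy=\frac{\sigma|B'|}{27Z}\,\E[Y_{j-1}\wedge Y_j].
\]
Summing over $j$, we obtain $\E\A(X)=\sigma\gamma\,\E\A(S(k))$, where
\[
\gamma=\frac{81|B'|}{27Z}=\frac3{(1+1/D)^D+\sigma/27}\ge1 .
\]
Now $S(\theta)=X-X_0$. Hence $|S_i(\theta)|\le2R$, and by \eqref{eq:area},
\[
|\A(S(\theta))-\A(X)|=|X_0\wedge X_n|\le2R^2 .
\]
Finally we multiply $\theta$ by an independent uniform sign. This centers $\theta$ and changes neither $|S_i(\theta)|$ nor $\A(S(\theta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
The case $n=0$ is trivial, so let $n\ge1$. Consider the laws of the random vectors $\tau\in\{0,1\}^n$ such that $\E\tau_j=1/m$ for all $j$ and $\max_i|e_i|\le2R+D$ almost surely. They form a compact convex set, which is not empty by Lemma \ref{lem:BG}. Its image $\mathcal B$ under the map that sends a law to $\E\A(e)$ is a compact convex set of matrices. We claim that for each matrix $\omega$ with $|\omega|=1$,
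\begin{equation}\label{eq:dual}
\min_{A\in\mathcal B}\langle\omega,A\rangle\le2R^2 .
\end{equation}

The admissible laws also form a nonempty compact set. We can thus choose an admissible $k$ that attains
\[
\mu=\max_{k\text{ admissible}}\big|\langle\omega,\E\A(S(k))\rangle\big| ,
\]
and a sign $\sigma$ such that $\sigma\langle\omega,\E\A(S(k))\rangle=-\mu$. Lemma \ref{lem:anti} gives a centered $\theta$ with
\begin{equation}\label{eq:gain}
\langle\omega,\E\A(S(\theta))\rangle\le-\gamma\mu+2R^2\le-\mu+2R^2 .
\end{equation}
Conditionally on $\theta$, we apply Lemma \ref{lem:BG} to the weights $w_j=(1+\theta_j)/m$, which lie in $[0,1]$. The resulting $\tau$ satisfies $\E\tau_j=\E w_j=1/m$.

Put $k'=m(\tau-w)$. Its coordinates are integers in $[-m,m]$. Moreover $\E|k'_j|\le m(\E\tau_j+\E w_j)=2$ and $|S_i(k')|\le D$. So $k'$ is admissible, and
\begin{equation}\label{eq:loss}
\langle\omega,\E\A(S(k'))\rangle\le\mu .
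\end{equation}
The error walk of $\tau$ is $e=S(\theta)+S(k')$, and it is bounded by $2R+D$. Since $\E[k'\mid\theta]=0$, the cross terms in its area have mean zero:
\[
\E\A(e)=\E\A(S(\theta))+\E\A(S(k')).
\]
Adding \eqref{eq:gain} and \eqref{eq:loss} proves \eqref{eq:dual}.

Let $A^*$ be the point of $\mathcal B$ closest to the origin. If $A^*\ne0$, take $\omega=A^*/|A^*|$. By convexity, $\langle\omega,A\rangle\ge|A^*|$ for all $A\in\mathcal B$, so \eqref{eq:dual} gives $|A^*|\le2R^2$. Since $2R+D\le2R^2$, the theorem holds with $K=2R^2$.
\end{proof}

\appendix

\section{Proofs of the standard lemmas}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:std}]
(i) The derivative of the solution map solves $\dot\Phi=\nabla f(x(t),u(t))\Phi$, and its inverse solves the adjoint equation. All the bounds follow from \Hf{} and Gronwall's lemma.

(ii) Put $z_s=\psi^\alpha_s(x+y)-x$. Then $|z_s|\le|y|+Ls$, and hence $z_s=y+sa+O(s(s+|y|))$. Therefore
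\[
f(x+z_s,\alpha)=a+Mz_s+O(|z_s|^2)=a+M(y+sa)+O\big((s+|y|)^2\big).
\]
Integrating over $[0,t]$ gives \eqref{eq:loc}. In the same way,
\[
\frac d{ds}\nabla\psi^\alpha_s(x+y)=\nabla f(x+z_s,\alpha)\nabla\psi^\alpha_s(x+y)=M+O(s+|y|),
\]
which gives \eqref{eq:locJ}.

(iii) Since $U$ is compact, $u$ is a uniform limit of Borel maps with finitely many values. Every Borel subset of $[0,T]$ is approximated in measure, as $m\to\infty$, by unions of intervals $[(j-1)h/m,jh/m)$. So $u$ is a limit in measure of controls $u'$ of the required form, with $m$ arbitrarily large. Along such a sequence, $\int_0^T|f(x^u,u')-f(x^u,u)|\,dt\to0$ by the continuity and boundedness of $f$. Gronwall's lemma then gives $\sup_t|x^{u'}(t)-x^u(t)|\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BG}]
We run a martingale in $[0,1]^n$ that starts at $w$. Call an index \emph{free} if the current coordinate lies in $(0,1)$. While there are at least $D+1$ free indices, take the $D+1$ smallest ones, and choose $z\ne0$ supported on them such that $\sum_jz_j\xi_j=0$. The line through the current point with direction $z$ meets the cube in a segment, which contains that point in its relative interior. We jump to one of the two end points, with the probabilities that make the jump centered. At least one more coordinate becomes $0$ or $1$, and it never moves again. When at most $D$ free indices remain, we round each of them to $0$ or $1$ while preserving its mean. The final point $\tau$ satisfies $\E\tau=w$.

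Fix $i$, and consider the first moment at which at most $D$ of the indices $1,\dots,i$ are free. All earlier jumps are supported in $\{1,\dots,i\}$, so they leave the $i$-th weighted partial sum unchanged. From that moment on, at most $D$ of the first $i$ coordinates change, each by at most $1$ in total. The bound follows.
\end{proof}

\section{A theoretical tool}\label{app:B}

We use the following finite form of Lyapunov's convexity theorem.

\begin{theorem}[Stromquist and Woodall \cite{SW}]\label{thm:SW}
Let $\mu_1,\dots,\mu_p$ be nonatomic probability measures on a compact interval, and let $\lambda\in[0,1]$. There is a union $E$ of at most $p$ intervals such that $\mu_i(E)=\lambda$ for all $i$.
\end{theorem}

\begin{lemma}\label{lem:splice}
Let $F^0,\dots,F^d:[0,T]\to\R^d$ be Lipschitz functions that vanish at $0$, and let $\lambda_0,\dots,\lambda_d\ge0$ have sum one. There is a step function $\iota:[0,T]\to\{0,\dots,d\}$, with at most $2d(d+1)$ jumps, such that
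\[
\int_0^T\dot F^{\iota(t)}(t)\,dt=\sum_{k=0}^d\lambda_kF^k(T).
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda_0>0$. Put $\bar\lambda_k=\lambda_0+\dots+\lambda_k$. We construct by induction step functions $\iota_k$, with at most $2k(d+1)$ jumps, such that
\[
\int_0^T\dot F^{\iota_k(t)}(t)\,dt=\frac1{\bar\lambda_k}\sum_{l\le k}\lambda_lF^l(T).
\]
Take $\iota_0=0$. Given $\iota_{k-1}$, put $g(t)=\dot F^k(t)-\dot F^{\iota_{k-1}(t)}(t)$ and choose $b>\operatorname{ess\,sup}|g|$. Apply Theorem \ref{thm:SW}, with $\lambda=\lambda_k/\bar\lambda_k$, to the $d+1$ probability measures whose densities are proportional to $1,\ b+g_1,\dots,\ b+g_d$. We obtain a union $E$ of at most $d+1$ intervals such that $\int_Eg=\lambda\int_0^Tg$. Let $\iota_k=k$ on $E$ and $\iota_k=\iota_{k-1}$ elsewhere. This function has the required properties, and we take $\iota=\iota_d$.
\end{proof}

\end{document}
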